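\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf The price of adaptation in noncircular functional linear models}
\author{Claude}
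\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which covariance operators the slope of a functional linear model, or one of its derivatives, can be estimated at the minimax rate simultaneously over all ellipsoids with monotone weights. This is known to be possible, up to logarithms, when the operator is diagonal in the basis defining the ellipsoids, or comparable to a diagonal one. For an arbitrary operator we determine the best achievable ratio to the minimax risk up to a factor $\log^2n$, by an explicit formula involving the stability constants of the projection spaces. A single estimator attains the upper bound without knowing the operator, under a fourth moment condition on the regressor and a second moment condition on the error. We obtain a necessary and sufficient condition for adaptation without polynomial loss. The price is at most of order $\sqrt n$, and every exponent in $[0,1/2]$ occurs with polynomially decaying eigenvalues. Among stationary nonperiodic regressors, adaptation is free for Mat\'ern covariances and has a polynomial price for Cauchy covariances with a long range.
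\end{abstract}

\noindent\emph{Keywords:} Functional linear regression; adaptation; link condition; stability of projection methods; minimax theory.\\
\emph{AMS subject classifications:} Primary 62G05; secondary 62J05, 62C20.

\section{Introduction}

Functional linear regression explains a real response $Y$ by a random curve $X\in L^2[0,1]$ through
\begin{equation}\label{model}
Y=\sk{\beta,X}+\sigma\epsilon .
\end{equation}
Recovering the slope $\beta$ from $n$ independent copies of $(Y,X)$ amounts to inverting the covariance operator $\Gamma$ of $X$, which is compact and unknown. Prior knowledge of $\beta$ is usually expressed by an ellipsoid in a fixed basis. The goal of adaptive theory is one estimator that is nearly minimax over each such ellipsoid.

\citet{CJ10} constructed such an estimator in the circular model, where $\Gamma$ is diagonal in the chosen basis, and left the noncircular model open. \citet{CJ12} extended the result under a link condition, which makes $\Gamma$ comparable to a diagonal operator. Conditions of this type are standard in inverse problems with an unknown operator (\citealp{HR08}; see \citealp{BCK07} for a related stability condition). Other results avoid them by tying the class of slopes to the eigenfunctions of $\Gamma$ \citep{HH07,CZZ18}, or by considering prediction \citep{CY12}. For one known ellipsoid no such condition is needed, since \citet{PWX23} give the minimax risk for every design. One might therefore expect the link condition to be an artefact of the proofs.

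In this paper we show that it cannot be dropped, and we find the condition that replaces it. Let $P_m$ be the projection onto the first $m$ basis functions, let $T_m$ be the trace of the inverse of the corresponding $m\times m$ covariance matrix, and let $\kappa_m$ be the best constant in
\begin{equation}\label{stab}
\|h\|^2\le\kappa_m\bigl\{\|h-P_mh\|^2+T_m\sk{\Gamma h,h}\bigr\},\qquad h\in L^2[0,1].
\end{equation}
Let $\Pi_n$ be the smallest factor within which one estimator can be minimax over all ellipsoids with monotone weights. Our main result, Theorem \ref{th:price}, implies that for every $\Gamma$
\[
c\,\cK_n\le\Pi_n\le C\,\cK_n\log^2(8+n),\qquad \cK_n:=1\vee\sup_{m\ge1}\min(\kappa_m,\,n/T_m).
\]
The lower bound applies to estimators that know the law of $X$, and the upper bound is attained without knowing $\Gamma$. Hence adaptation with a loss $n^{o(1)}$ is possible if and only if $\kappa_m=T_m^{o(1)}$. When this fails, two fixed ellipsoids already force the full polynomial loss. This happens for some Gaussian regressors with eigenvalues $j^{-2a}$, and for stationary ones with a Cauchy covariance. For such operators we also determine the best rates that remain available to a stable estimator.

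Several ingredients come from earlier work. Inequality \eqref{stab} is a robust null space property in the sense of \citet{CDD09} and \citet{BDPPG14}, here calibrated by the variance $T_m$. Deterministic conflicts between accuracy and stability were found by \citet{PTK11} and \citet{AHS14}. The closest statistical result is that of \citet{JN21}. For a known operator and a finite list of convex classes, they relate adaptation to the minimax risks over pairwise unions, up to the logarithm of the length of the list. Our family is infinite and our operator is unknown. The new steps are to reduce the family to $\exp(O(\log^2n))$ data-driven linear estimators, and to show that one explicit sequence of pairs dominates all conflicts. The selection rule combines ideas of \citet{L90} and \citet{G09} with the majority vote of \citet{NY83}.

Section \ref{sec:bg} sets up the problem and introduces four examples. Section \ref{sec:tol} defines the estimator and studies it for a prescribed degree of stability. Section \ref{sec:price} determines the price of adaptation. The proofs are in the Appendix.

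\section{Background to the methodology}\label{sec:bg}

\subsection{Notations and basic assumptions}

\paragraph{Regularity conditions.}
Fix an orthonormal basis $(\varphi_j)_{j\ge1}$ and write $[h]_j=\sk{h,\varphi_j}$ and $\|h\|_w^2=\sum_jw_j[h]_j^2$. As in \citet{CJ10}, the loss is $\|\cdot\|_\omega^2$ and the classes are the ellipsoids $\{\|\beta\|_\gamma^2\le\rho\}$, where $\omega_1=\gamma_1=1$ and $\omega/\gamma$ is a nonincreasing null sequence. We take $\omega$ nondecreasing, which covers the slope and its derivatives. We suppose that $\sigma$ and a bound $\rho_0\ge\rho$ are given.

Replace $\beta$ by $\rho_0^{-1/2}\omega^{1/2}\beta$, $X$ by $\rho_0^{1/2}\sigma^{-1}\omega^{-1/2}X$ and $Y$ by $Y/\sigma$, where $\omega$ acts diagonally. This reduces the problem to $\omega\equiv1$ and $\sigma=\rho_0=1$, which we assume from now on. The classes become
\[
\cE(b)=\Bigl\{\beta:\sum_j[\beta]_j^2/b_j^2\le1\Bigr\},\qquad b\in\cB,
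\]
where $\cB$ is the set of all positive nonincreasing null sequences with $b_1\le1$.

\paragraph{Moment assumptions.}
The following conditions hold throughout. They are preserved by the above reduction, up to the value of $\tau$.

\begin{assumption}\label{ass}
The regressor is centered and $\Gamma$ is injective. For known $\eta,\tau\ge1$,
\[
\Ex\|X\|^2\le\tau,\qquad\Ex\sk{X,h}^4\le\eta\sk{\Gamma h,h}^2\quad\text{for all }h.
\]
The error satisfies $\Ex[\epsilon\mid X]=0$ and $\Ex[\epsilon^2\mid X]\le1$.
\end{assumption}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\eta$ and $\tau$, and $n\ge2$. Let $\cS_m=\mathrm{span}\{\varphi_1,\dots,\varphi_m\}$, with orthogonal projection $P_m$. Let $\Gamma_m$ be the compression of $\Gamma$ to $\cS_m$ and $T_m=\tr\Gamma_m^{-1}$, with $P_0=0$ and $T_0=0$. The sequence $(T_m)$ is nondecreasing, and $T_m\ge m^2/\tau$ by the Cauchy--Schwarz inequality.

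\paragraph{Stability constants.}
For $m\ge0$, $x>0$ and $K\ge1$ put
\[
\kappa_m(x)=\sup_{h\ne0}\frac{\|h\|^2}{\|h-P_mh\|^2+x\sk{\Gamma h,h}},\qquad
\Delta_m(K)=\inf\{x>0:\kappa_m(x)\le K\},
\]
with $\inf\emptyset=\infty$. Thus $\kappa_m=\kappa_m(T_m)$ in \eqref{stab}. Taking $h=\varphi_j$ with $j\to\infty$ gives $\kappa_m(x)\ge1$, with equality if $m=0$. The function $\kappa_m(\cdot)$ is nonincreasing, and
\begin{equation}\label{kap}
\kappa_m(tx)\le\kappa_m(x)/t\quad(0<t\le1),\qquad\kappa_m(x)\le\max(1+2\tau T_m,\;2T_m/x).
\end{equation}
The second bound follows from
\[
\|P_mh\|^2\le T_m\sk{\Gamma P_mh,P_mh}\le2T_m\sk{\Gamma h,h}+2\tau T_m\|h-P_mh\|^2 .
\]
In particular the \emph{instability exponent}
\[
\theta=\limsup_{m\to\infty}\frac{\log\kappa_m}{\log T_m}
\]
belongs to $[0,1]$.

\subsection{Minimax optimal estimation}

Write $\cR_n(\tb,b)=\sup_{\beta\in\cE(b)}\Ex\|\tb-\beta\|^2$. The benchmark and the \emph{price of adaptation} are
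\[
R_n(b)=\frac1n+\inf_{\tb}\cR_n(\tb,b),\qquad
\Pi_n=\inf_{\tb}\sup_{b\in\cB}\frac{\cR_n(\tb,b)}{R_n(b)}.
\]
In these two definitions, and in all lower bounds, $\epsilon$ is standard normal and independent of $X$, and estimators may depend on the law of $X$. The upper bounds hold for every error allowed by Assumption \ref{ass}. The term $1/n$ removes the degenerate case of very small classes.

With $B=\mathrm{diag}(b_j)$, define
\[
\Phi_n(b)=\sup\bigl\{\tr(\Sigma^{-1}+n\Gamma_D)^{-1}:\ D\ge1,\ \Sigma\succ0\text{ on }\cS_D,\ \tr(B^{-2}\Sigma)\le1\bigr\}.
\]
Part (i) of the next assertion is a population version of the formula of \citet{PWX23}.

\begin{prop}\label{pr:mm}
Let $b\in\cB$.
\begin{itemize}
\item[(i)] We have $\inf_{\tb}\cR_n(\tb,b)\ge\pi^{-2}\Phi_n(b)$ and $R_n(b)\le C\{\Phi_n(b)+1/n\}$.
\item[(ii)] For $m\ge0$ we have $\Phi_n(b)\le T_m/n+\chi_mb_{m+1}^2$, where $\chi_m=\|I-\Gamma_m^{-1}P_m\Gamma\|^2$ and $\chi_0=1$.
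\item[(iii)] For $m\ge1$ we have $\Phi_n(b)\ge\frac12\min(b_m^2,T_m/n)$.
\end{itemize}
\end{prop}

\subsection{Examples of regressors}

We use the trigonometric basis, so that $\cS_{2J+1}$ consists of the trigonometric polynomials of degree at most $J$.

\paragraph{Case [L] Link condition.}
Here $d^{-1}\Lambda\preceq\Gamma\preceq d\Lambda$ for some $d\ge1$ and some $\Lambda=\mathrm{diag}(\lambda_j)$, not necessarily ordered. The circular model has $d=1$. The condition of \citet{CJ12} implies [L], because the square root is operator monotone.

\paragraph{Case [M] Mat\'ern type.}
Here $X$ is the restriction to $[0,1]$ of a stationary process on $\R$ whose spectral density is bounded above and below by positive multiples of $(1+\xi^2)^{-a}$, with $a>1/2$.

\paragraph{Case [R] Rotated eigenfunctions.}
Let $a>1/2$ and $q_k>0$. Take integers $2\le m_1<M_1<m_2<M_2<\cdots$ with $M_k^{-2a}\le m_k^{-2a-2q_k-1}$. Starting from $\mathrm{diag}(j^{-2a})$, rotate each plane $\mathrm{span}\{\varphi_{m_k},\varphi_{M_k}\}$ so that the eigenvector for $M_k^{-2a}$ becomes
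\[
\psi_k=(1-m_k^{-q_k})^{1/2}\varphi_{m_k}+m_k^{-q_k/2}\varphi_{M_k}.
\]
Let $X$ be Gaussian with this covariance. Its eigenvalues are still $j^{-2a}$.

\paragraph{Case [C] Cauchy covariance.}
Here $X$ is Gaussian and stationary, with $\mathrm{Cov}(X(s),X(t))=\{1+(s-t)^2/\nu^2\}^{-1}$.

\begin{prop}\label{pr:ex}
\begin{itemize}
\item[(i)] In case {\bf[L]}, $\Delta_m(1)\le d\max_{j\le m}\lambda_j^{-1}$ and $\kappa_m\le d^2$.
\item[(ii)] In case {\bf[M]}, $\Delta_m(1)=O(m^{2a})$ and $m^{2a+1}=O(T_m)$. If $a>1$, condition {\bf[L]} fails.
\item[(iii)] In case {\bf[R]}, $\theta=q/\{2a+\max(q,1)\}$ if $q_k\equiv q$, and $\theta=1$ if $q_k\to\infty$.
\item[(iv)] In case {\bf[C]}, $\theta>0$ whenever $\nu$ exceeds a numerical constant.
\end{itemize}
\end{prop}

\section{A selection approach: prescribed degree of stability}\label{sec:tol}

\subsection{Definition of the estimator}

The estimator has one parameter, a tolerance $K\in[1,\infty]$. Put
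\[
N=\lfloor n/2\rfloor,\qquad\mu=512\,\eta\tau,\qquad r_\ell=2^\ell/\sqrt n\quad(\ell\ge0),
\]
and let $\bar\ell$ be the first $\ell$ with $\mu r_\ell^2\ge1/2$. One half of the sample produces a list of candidates, and the other half tests them.

\paragraph{Candidates.}
Let $Ah=(\sk{X_i,h})_{i\le N}$ and $y=(Y_i)_{i\le N}$. Let $e_j=\|AP_j\|_\HS^2$ and $e=\|A\|_\HS^2$, and define the grid
\[
G_\ell=\bigl\{\min\{j\ge0:e_j\ge k4^{-\ell}e\}:\ k=0,\dots,4^\ell-1\bigr\}.
\]
A \emph{profile} of level $\ell$ is a vector $(m,J_1,\dots,J_\ell)$ with $0\le m<4^\ell$ and $J_i\in G_\ell$. It defines a diagonal operator $W$, with $W_{jj}=2^{-i}$ if $i$ is the smallest index such that $j\le J_i$, and $W_{jj}=0$ if there is no such index. Among the linear maps $L:\R^N\to\cS_m$ satisfying
\begin{equation}\label{cons}
LAP_m=P_m,\qquad\|LA(I-P_m)W\|\le1,
\end{equation}
take the one with the least Hilbert--Schmidt norm. The candidate attached to the profile is $Ly$, or $0$ if \eqref{cons} has no solution.

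Let $\cZ_\ell$ be the set of candidates of level at most $\ell$, and let $U_\ell$ be the set of unit vectors $(z-z')/\|z-z'\|$ with $z\ne z'$ in $\cZ_\ell$. Then
\begin{equation}\label{count}
|\cZ_\ell|\le\sum_{k\le\ell}4^{k(k+1)}\le4^{(\ell+1)^2},\qquad|U_\ell|\le16^{(\ell+1)^2}.
\end{equation}

\paragraph{Tests.}
For each $\ell<\bar\ell$, form $t_\ell=3(\ell+1)^2$ disjoint blocks of size $N_\ell=\lfloor N/t_\ell\rfloor$ from the remaining observations. Let $A_{\ell k}$ and $y_{\ell k}$ be the analogues of $A$ and $y$ for block $k$. Set
\[
H_{\ell k}(m)=I-P_m+r_\ell^2(A_{\ell k}^*A_{\ell k}+\mu I),\qquad
\widehat\kappa_\ell(m)=\max_k\|H_{\ell k}(m)^{-1}\|.
\]
Let $\widehat V_m$ be the trace of the inverse of the compression of $A^*A+\mu I$ to $\cS_m$, and put
\[
\widehat m_\ell=\max\{m\ge0:\widehat V_m\le r_\ell^2\ \text{and}\ \widehat\kappa_\ell(m)\le K\}.
\]
This set contains $0$, and it is finite because $\widehat V_m\ge(m-N)/\mu$. Define
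\[
\tb_{\ell k}=r_\ell^2H_{\ell k}(\widehat m_\ell)^{-1}A_{\ell k}^*y_{\ell k},\qquad
w_\ell=(9+\sqrt\mu)\,r_\ell\,\widehat\kappa_\ell(\widehat m_\ell)^{1/2}.
\]
A function $f$ \emph{passes at level} $\ell$ if, for every $u\in U_\ell$, the inequality $|\sk{u,f-\tb_{\ell k}}|\le w_\ell$ holds for more than half of the blocks $k$.

\paragraph{Selection.}
Let $\cQ_{\bar\ell}$ be the unit ball, and for $\ell<\bar\ell$ let
\[
\cQ_\ell=\{f:\|f\|\le1,\ \mathrm{dist}(f,\cZ_\ell)\le r_\ell,\ f\text{ passes at the levels }\ell,\dots,\bar\ell-1\}.
\]
These sets increase with $\ell$. The estimator $\hb_K$ is any measurable choice of a point in the first nonempty one. It depends neither on $b$ nor on $\Gamma$.

\subsection{An upper bound}

For $1\le K<\infty$ put $\delta_m(K)=T_m+\Delta_m(K)\log^2(8+\Delta_m(K))$.

\begin{theo}\label{th:up}
Let Assumption \ref{ass} hold and let $1\le K<\infty$. For all $b\in\cB$,
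\[
\cR_n(\hb_K,b)\le CK\Bigl\{R_n(b)+\min_{m\ge0}\Bigl(b_{m+1}^2+\frac{\delta_m(K)}n\Bigr)\Bigr\}.
\]
\end{theo}

Call an estimator \emph{$S$-stable}, for $S\ge1$, if
\[
\Ex\|\tb-\beta\|^2\le S(\|\beta\|^2+1/n)\qquad\text{whenever }\|\beta\|<1.
\]
Such an estimator is never much worse than the estimator $0$. Every $\beta$ with $\|\beta\|<1$ lies in some $\cE(b)$ with $b_1$ arbitrarily close to $\|\beta\|$. Taking $m=0$ in Theorem \ref{th:up} and in Proposition \ref{pr:mm}(ii) therefore shows that $\hb_K$ is $CK$-stable.

\subsection{A lower bound and convergence rates}

The second term in Theorem \ref{th:up} is unavoidable for stable estimators, apart from its logarithm and a constant factor in the tolerance.

\begin{theo}\label{th:low}
Let Assumption \ref{ass} hold. Every $S$-stable estimator satisfies, for all $b\in\cB$,
\[
\cR_n(\tb,b)+\frac Sn\ge\frac1{300}\min_{m\ge0}\Bigl(b_{m+1}^2+\frac{T_m+\Delta_m(20S)}n\Bigr).
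\]
\end{theo}

So $\Delta_m(K)$ plays, for a general operator, the role of $\max_{j\le m}\lambda_j^{-1}$ in the circular model.

\begin{coro}\label{co:rates}
In case {\bf[L]} with $\lambda_j\asymp j^{-2a}$, and in case {\bf[M]}, the ratio $\cR_n(\hb_1,b)/R_n(b)$ is bounded uniformly in $n$ and $b\in\cB$. In case {\bf[L]} with $\log(1/\lambda_j)\asymp j^{2a}$ for large $j$ and $b_j=j^{-p}$, both $\cR_n(\hb_1,b)$ and $R_n(b)$ are of order $(\log n)^{-p/a}$.
\end{coro}

\begin{rem}
For the slope and its derivatives, this contains the rates in the configurations [P-P], [E-P] and [P-E] of \citet{CJ10,CJ12}. It also covers the smoother Mat\'ern regressors, which satisfy no link condition.\hfill$\square$
\end{rem}

\section{A selection approach: unknown degree of stability}\label{sec:price}

We now take $K=\infty$, so that no tolerance has to be chosen. Write $x^\circ=x/\log^2(8+x)$, which is increasing in $x$, and define
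\[
\cK_n=1\vee\sup_{m\ge1}\min\Bigl(\kappa_m(T_m),\frac n{T_m}\Bigr),\qquad
\cK_n^\circ=1\vee\sup_{m\ge1}\min\Bigl(\kappa_m(T_m^\circ),\frac n{T_m}\Bigr).
\]

\subsection{Matching bounds}

\begin{theo}\label{th:price}
Let Assumption \ref{ass} hold. Then
\[
\Pi_n\ge c\,\cK_n\qquad\text{and}\qquad\cR_n(\hb_\infty,b)\le C\,\cK_n^\circ R_n(b)\quad\text{for all }b\in\cB.
\]
Moreover $\cK_n^\circ\le\min\{\cK_n\log^2(8+n),\,C\sqrt n\}$.
\end{theo}

In particular, adaptation without any loss requires $\sup_m\kappa_m(T_m)<\infty$, and it is possible if $\sup_m\kappa_m(T_m^\circ)<\infty$.

The definition of $\Pi_n$ allows the classes to vary with $n$. The next assertion shows that the exponent of the price does not come from this freedom.

\begin{theo}\label{th:fixed}
Let Assumption \ref{ass} hold. Then
\[
\limsup_{n\to\infty}\frac{\log\Pi_n}{\log n}=\frac\theta{1+\theta}.
\]
If $\theta>0$, there are two fixed sequences $b,b'\in\cB$ and integers $n_k\to\infty$ such that
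\[
\inf_{\tb}\max\Bigl\{\frac{\cR_{n_k}(\tb,b)}{R_{n_k}(b)},\frac{\cR_{n_k}(\tb,b')}{R_{n_k}(b')}\Bigr\}\ge n_k^{\theta/(1+\theta)-o(1)}.
\]
\end{theo}

The following three statements are therefore equivalent:
\begin{itemize}
\item[(a)] For any two fixed ellipsoids, some estimator is minimax over both within a factor $n^{o(1)}$.
\item[(b)] $\kappa_m=T_m^{o(1)}$.
\item[(c)] $\hb_\infty$ is minimax within a factor $n^{o(1)}$, uniformly over all ellipsoids.
\end{itemize}

\subsection{The price in the examples}

\begin{coro}\label{co:price}
\begin{itemize}
\item[(i)] In case {\bf[L]} with $\lambda_j\asymp j^{-2a}$, and in case {\bf[M]}, the sequence $(\Pi_n)$ is bounded.
\item[(ii)] In case {\bf[L]}, $\Pi_n\le Cd^2\log^2(8+n)$. In the Gaussian circular model with $\lambda_j\asymp e^{-j}$, we have $\sup_n\cK_n<\infty$ and $\liminf\Pi_n/\log n>0$.
\item[(iii)] In case {\bf[R]}, for each $a>1/2$, the exponent $\limsup\log\Pi_n/\log n$ can take any value in $(0,1/2]$.
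\item[(iv)] In case {\bf[C]} with $\nu$ large enough, this exponent is positive.
\end{itemize}
\end{coro}

\begin{rem}
The logarithmic lower bound in (ii) is the phenomenon found by \citet{T00}. It shows that the gap in Theorem \ref{th:price} cannot be reduced below $\log n$. The polynomial loss has a different source. One class is a large ball in $\cS_m$, the other is a small ball of rough functions, and the regressor confuses their elements. Neither class contains the other, so the phenomenon is not seen on a nested scale.\hfill$\square$
\end{rem}

\paragraph{Conclusion.}
Adaptation in a functional linear model is governed by the constants $\kappa_m$, and the eigenvalues of $\Gamma$ alone do not determine whether it is possible. We have not decided whether the second logarithm in Theorem \ref{th:price} is needed. Our estimator examines $\exp(O(\log^2n))$ candidates, and we do not know a polynomial-time version. We also assume conditionally centered errors, whereas \citet{CJ10} allow errors that are only uncorrelated with the regressor.

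\appendix
\section{Appendix}

We use two standard facts repeatedly. First, for $\Sigma\succ0$ on $\cS_D$ and a linear map $F$ from $\cS_D$ to a Euclidean space, completing the square gives
\begin{equation}\label{bayes}
\min_L\bigl\{\tr\bigl((I-LF)\Sigma(I-LF)^*\bigr)+\|L\|_\HS^2\bigr\}=\tr(\Sigma^{-1}+F^*F)^{-1}.
\end{equation}
Second, under Gaussian errors the Kullback--Leibler divergence between the samples with slopes $\beta$ and $\beta'$ is $n\sk{\Gamma h,h}/2$, where $h=\beta-\beta'$. By Pinsker's inequality and the two-point method,
\begin{equation}\label{two}
n\sk{\Gamma h,h}\le1\quad\Longrightarrow\quad
\max\bigl(\Ex_\beta\|\tb-\beta\|^2,\ \Ex_{\beta'}\|\tb-\beta'\|^2\bigr)\ge\|h\|^2/16 .
\end{equation}

\subsection{Proof of Proposition \ref{pr:mm}}

\emph{Proof of (ii).} Let $\Sigma$ be admissible on $\cS_D$. If $D<m$, then $\tr(\Sigma^{-1}+n\Gamma_D)^{-1}\le T_D/n\le T_m/n$. Otherwise use \eqref{bayes} with $F=(n\Gamma_D)^{1/2}$ and $L=(n\Gamma_m)^{-1}P_mF$. Then $\|L\|_\HS^2=T_m/n$, and $I-LF$ vanishes on $\cS_m$ and has squared norm at most $\chi_m$. Since $\tr((I-P_m)\Sigma)\le b_{m+1}^2$, the bound follows.

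\emph{Proof of (iii).} Take $D=m$ and $\Sigma=\alpha(n\Gamma_m)^{-1}$ with $\alpha=\min(1,nb_m^2/T_m)$. This matrix is admissible and gives the value $\alpha T_m/\{(1+\alpha)n\}$.

\emph{Proof of (i).} Let $\Sigma$ be admissible, and let $O$ be orthogonal with $O^*\Sigma^{1/2}B^{-2}\Sigma^{1/2}O$ diagonal. Put $\beta=\Sigma^{1/2}O\zeta$, where the coordinates of $\zeta$ are independent with density $\cos^2(\pi t/2)$ on $[-1,1]$. This prior is supported in $\cE(b)$ and has information matrix $\pi^2\Sigma^{-1}$. The sample has information matrix $n\Gamma_D$. The multivariate van Trees inequality \citep{GL95} bounds the Bayes risk from below by the trace of the inverse of their sum, which is at least $\pi^{-2}\tr(\Sigma^{-1}+n\Gamma_D)^{-1}$.

For the upper bound, use the candidate $z_b$ of Lemma \ref{le:cand} below on the event $\Omega_0$, and $0$ elsewhere. Lemma \ref{le:iso} gives $P(\Omega_0^c)\le C/n$.\hfill$\square$

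\paragraph{Technical assertions.}
The first lemma is a regularized lower bound for a sample covariance, of the kind studied by \citet{KM15} and \citet{O16}.

\begin{lem}\label{le:iso}
For independent copies $X_1,\dots,X_p$ of $X$, with probability at least $1-\exp\{-p/(32\eta^2)\}$,
\begin{equation}\label{iso}
\sum_{i\le p}\sk{X_i,h}^2+\mu\|h\|^2\ge\frac p2\sk{\Gamma h,h}\qquad\text{for all }h.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity it suffices to consider the $h$ with $\sk{\Gamma h,h}=1$ and $\|h\|^2\le p/(2\mu)$. Let $\phi(s)=\min(s^2,\eta)$. Since $(s^2-\eta)_+\le s^4/(4\eta)$, we have $\Ex\phi(\sk{X,h})\ge3/4$. Let $Z$ be the supremum over these $h$ of $\Ex\phi(\sk{X,h})-p^{-1}\sum_i\phi(\sk{X_i,h})$. The function $\phi$ is $2\sqrt\eta$-Lipschitz, so symmetrization and contraction \citep{LT91} give
\[
\Ex Z\le4\sqrt\eta\,(\tau/p)^{1/2}\{p/(2\mu)\}^{1/2}=1/8 .
\]
Changing one observation changes $Z$ by at most $\eta/p$. The bounded differences inequality gives $P(Z>1/4)\le\exp\{-p/(32\eta^2)\}$, and $Z\le1/4$ implies \eqref{iso}.
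\end{proof}

Let $\Omega_0$ be the event that \eqref{iso} holds for $X_1,\dots,X_N$. As $N\ge n/3$, on this event $A^*A+\mu I\succeq n\Gamma/6$.

\begin{lem}\label{le:cand}
For $b\in\cB$, let $\ell_b$ be the first $\ell$ with $r_\ell^2\ge24(1+\mu)\{\Phi_n(b)+1/n\}$, and let $m_b=\#\{j:b_j\ge r_{\ell_b}\}$. Then $6T_{m_b}\le4^{\ell_b}$. Moreover, there is a candidate $z_b$ of level $\ell_b$, whose profile is chosen from $b$, $\ell_b$ and $X_1,\dots,X_N$, such that
\[
\sup_{\beta\in\cE(b)}\Ex\|z_b-\beta\|^2\mathbf 1_{\Omega_0}\le Cr_{\ell_b}^2\le C\{\Phi_n(b)+1/n\}.
\]
\end{lem}

\begin{proof}
Write $\ell=\ell_b$, $r=r_\ell$ and $m=m_b$. If $m\ge1$, then $b_m^2\ge r^2>2\Phi_n(b)$, so Proposition \ref{pr:mm}(iii) gives $T_m\le2n\Phi_n(b)\le4^\ell/6$. Since $m^2\le\tau T_m$ and $\tau<4^\ell$, we also have $m<4^\ell$.

\emph{Choice of the profile.} For $1\le i\le\ell$, let $I_i=\#\{j:b_j\ge2^{-i}r\}$, and let $J_i$ be the largest element of $G_\ell$ not exceeding $I_i$. By the definition of the grid,
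\begin{equation}\label{grid}
e_{I_i}-e_{J_i}\le4^{-\ell}e .
\end{equation}
The operator $W$ of the profile $(m,J_1,\dots,J_\ell)$ satisfies $rW_{jj}\le b_j$ for all $j$, and $W_{jj}=0$ for $j>D:=I_\ell\vee1$.

\emph{Feasibility on $\Omega_0$.} In this step all operators are compressed to $\cS_D$. An admissible $\Sigma$ satisfies $\Sigma^{-1}\succeq I$, and hence
\[
(1+\mu)(\Sigma^{-1}+A^*A)\succeq(\Sigma^{-1}+n\Gamma_D)/6 .
\]
The expression minimized in \eqref{bayes} is convex in $L$ and affine in $\Sigma$. With $F=A$, its supremum over admissible $\Sigma$ equals $\|(I-LA)B\|^2+\|L\|_\HS^2$. The minimax theorem therefore provides $L_0:\R^N\to\cS_D$ with
\[
\|(I-L_0A)B\|^2+\|L_0\|_\HS^2\le6(1+\mu)\Phi_n(b)\le r^2/4 .
\]
Since $b_m\ge r$, we get $\|(I-L_0A)P_m\|\le1/2$. Thus $V=P_mL_0AP_m$ is invertible on $\cS_m$, with $\|V^{-1}\|\le2$. The map $L_1=V^{-1}P_mL_0$ satisfies $L_1AP_m=P_m$ and $\|L_1\|_\HS\le r$. Also
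\[
L_1A(I-P_m)W=V^{-1}P_m(L_0A-I)(I-P_m)W
\]
has norm at most $2\cdot(r/2)/r=1$. So \eqref{cons} is feasible, and the map $L$ defining the candidate $z_b$ satisfies $\|L\|_\HS\le r$.

\emph{Risk.} Let $\beta\in\cE(b)$ and $g=(I-P_m)\beta$, so that $\|g\|\le r$. With $\epsilon$ the vector of errors,
\[
z_b-\beta=-g+LAg+L\epsilon .
\]
Put $I_0=m$, and split the indices $j>m$ into three groups.
\begin{itemize}
\item Let $g_0$ collect the coordinates of $g$ with $I_{i-1}<j\le J_i$ for some $i\le\ell$. For these, $W_{jj}=2^{-i}$ and $b_j\le2rW_{jj}$. Hence $\|LAg_0\|\le2r$ by \eqref{cons}.
\item For $1\le i\le\ell$, let $g_i$ collect those with $\max(I_{i-1},J_i)<j\le I_i$. Then $\|g_i\|\le2^{1-i}r$, and \eqref{grid} gives $\|Ag_i\|\le2^{1-i}\sqrt{e/n}$.
\item Let $g_\infty$ collect those with $j>I_\ell$. Then $\|g_\infty\|\le n^{-1/2}$, so $\|Ag_\infty\|\le\sqrt{e/n}$.
\end{itemize}
As $\|L\|\le r$, the conditional bias has norm at most $3r(1+\sqrt{e/n})$. The conditional variance is at most $\|L\|_\HS^2\le r^2$. Finally $\Ex e\le n\tau$, and $r^2\le96(1+\mu)\{\Phi_n(b)+1/n\}$ by the minimality of $\ell_b$.
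\end{proof}

\subsection{Proof of Theorem \ref{th:up} and of the upper bound in Theorem \ref{th:price}}

The loss is at most $4$, and both bounds are at least of order $1/n$. We may therefore assume $n$ so large that $t_\ell\le N$ for all $\ell<\bar\ell$. Let $\Omega$ be the event that $\Omega_0$ holds and that \eqref{iso} holds in every block of every level $\ell<\bar\ell$. There are $O(\log^3n)$ blocks, each of size at least $cn/\log^2n$. Lemma \ref{le:iso} thus gives $P(\Omega^c)\le C/n$.

Put $x_\ell=r_\ell^2N_\ell/2$. Since $N_\ell\ge n/(6t_\ell)$ and $\log(8+4^\ell)\ge\ell+1$, we have $x_\ell\ge(4^\ell)^\circ/36$. On $\Omega$, for all $m$ and all $\ell<\bar\ell$,
\begin{equation}\label{good}
\widehat V_m\le6T_m/n,\qquad
\widehat\kappa_\ell(m)\le\min\bigl\{\kappa_m(x_\ell),\ 1/(\mu r_\ell^2)\bigr\}.
\end{equation}

Fix $b\in\cB$ and $\beta\in\cE(b)$. We work with an integer $m$ and a level $\ell_0\ge\ell_b$ such that
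\begin{equation}\label{choice}
b_{m+1}\le r_{\ell_0},\qquad6T_m\le4^{\ell_0},\qquad\kappa_m(x_\ell)\le K\quad\text{for }\ell_0\le\ell<\bar\ell .
\end{equation}
For $K=\infty$, take $m=m_b$ and $\ell_0=\ell_b$. For finite $K$, take any $m$ with $\delta_m(K)<\infty$. Let $\ell_0\ge\ell_b$ be minimal such that $r_{\ell_0}\ge b_{m+1}$ and $4^{\ell_0}\ge C_0\delta_m(K)$, for a large numerical constant $C_0$. For every $\Delta\ge0$,
\[
\{C_0\Delta\log^2(8+\Delta)\}^\circ\ge C_0\Delta/(3+\log C_0)^2 .
\]
Hence $x_\ell>\Delta_m(K)$ for $\ell\ge\ell_0$, and \eqref{choice} holds. By Lemma \ref{le:cand} and Proposition \ref{pr:mm}(i),
\begin{equation}\label{r0}
r_{\ell_0}^2\le
\begin{cases}
CR_n(b),&K=\infty,\\
C\{R_n(b)+b_{m+1}^2+\delta_m(K)/n\},&K<\infty.
\end{cases}
\end{equation}

\paragraph{The slope passes the tests.}
Let $\ell_0\le\ell<\bar\ell$. On $\Omega$, \eqref{good} and \eqref{choice} give $\widehat m_\ell\ge m$, and so $\|\beta-P_{\widehat m_\ell}\beta\|\le r_\ell$. Condition on the first half of the sample and on all regressors. This fixes $\Omega$, $U_\ell$ and $\widehat m_\ell$, and leaves the remaining errors independent and centered, with variance at most one.

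Write $H=H_{\ell k}(\widehat m_\ell)$ and $\widehat\kappa=\widehat\kappa_\ell(\widehat m_\ell)$. For a unit vector $u$ and $v=H^{-1}u$,
\[
\sk{u,\tb_{\ell k}-\beta}=-\sk{v,(I-P_{\widehat m_\ell})\beta}-r_\ell^2\mu\sk{v,\beta}+r_\ell^2\sk{A_{\ell k}v,\epsilon_{\ell k}},
\]
where $\epsilon_{\ell k}$ is the vector of errors in the block. Moreover
\[
\|(I-P_{\widehat m_\ell})v\|^2+r_\ell^2\mu\|v\|^2+r_\ell^2\|A_{\ell k}v\|^2=\sk{u,H^{-1}u}\le\widehat\kappa .
\]
The bias is therefore at most $(1+\sqrt\mu)r_\ell\widehat\kappa^{1/2}$, and the variance at most $r_\ell^2\widehat\kappa$. By Chebyshev's inequality, each block has $|\sk{u,\tb_{\ell k}-\beta}|>w_\ell$ with probability at most $1/64$. At least half of the blocks do so with probability at most $2^{t_\ell}64^{-t_\ell/2}=4^{-t_\ell}$. With \eqref{count} we obtain
\begin{equation}\label{pass}
P(\Omega\cap\{\beta\text{ does not pass at level }\ell\})\le4^{-(\ell+1)^2}.
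\end{equation}

\paragraph{The dimensions are not too large.}
For $\ell<\bar\ell$, let $F_\ell=\{T_{\widehat m_\ell}>4^{\ell+1}\}$. We claim that
\begin{equation}\label{Fl}
P(F_\ell)\le\eta/N .
\end{equation}
Let $p$ be the first index with $T_p>4^{\ell+1}$. The sequence $(\widehat V_m)$ is nondecreasing, so $F_\ell$ implies $\widehat V_p\le r_\ell^2$. The variables $Z_i=\|\Gamma_p^{-1}P_pX_i\|^2$ have mean $T_p$. Their second moment is at most $\eta T_p^2$, by Minkowski's inequality. Hence $\sum_{i\le N}Z_i\le2NT_p$ outside an event of probability at most $\eta/N$.

By the Cauchy--Schwarz inequality for traces,
\[
T_p^2\le\widehat V_p\,\tr\bigl(\Gamma_p^{-1}P_p(A^*A+\mu I)P_p\Gamma_p^{-1}\bigr)\le\widehat V_p\Bigl(\sum_{i\le N}Z_i+\mu T_p^2\Bigr).
\]
Outside that event we get $1/\widehat V_p\le n/T_p+\mu<1/(4r_\ell^2)+1/(2r_\ell^2)$, so $\widehat V_p>r_\ell^2$. This proves \eqref{Fl}.

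\paragraph{The sets $\cQ_\ell$ are small.}
Let $\ell<\bar\ell$ and $f,f'\in\cQ_\ell$. Take $z,z'\in\cZ_\ell$ within distance $r_\ell$ of $f$ and $f'$ respectively. If $z\ne z'$, let $u=(z-z')/\|z-z'\|$. Two strict majorities of blocks intersect, so $|\sk{u,f-f'}|\le2w_\ell$. Hence $\|z-z'\|\le2w_\ell+2r_\ell$, and in all cases
\[
\mathrm{diam}\,\cQ_\ell\le2w_\ell+4r_\ell .
\]
Put $K_*=K$ if $K$ is finite, and $K_*=\cK_n^\circ$ otherwise. For finite $K$ we have $\widehat\kappa_\ell(\widehat m_\ell)\le K_*$ by construction. For $K=\infty$, consider the event $\Omega\setminus F_\ell$ and write $p=\widehat m_\ell$. If $p=0$, then $\widehat\kappa_\ell(p)\le1$. Otherwise $T_p\le4nr_\ell^2$ and $x_\ell\ge T_p^\circ/144$, so \eqref{kap} and \eqref{good} give
\[
\widehat\kappa_\ell(p)\le144\min\{\kappa_p(T_p^\circ),\,n/T_p\}\le144K_* .
\]
In both cases, on $\Omega\setminus F_\ell$,
\begin{equation}\label{diam}
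(\mathrm{diam}\,\cQ_\ell)^2\le CK_*r_\ell^2 .
\end{equation}
This also holds for $\ell=\bar\ell$, since $r_{\bar\ell}^2\ge1/(2\mu)$.

\paragraph{End of the proof.}
Call a level $\ell$ with $\ell_0\le\ell<\bar\ell$ \emph{bad} if $F_\ell$ occurs or if $\beta$ does not pass at level $\ell$. Let $\ell_*$ be the smallest $\ell\ge\ell_0$ that exceeds all bad levels and satisfies $r_\ell\ge\|z_b-\beta\|$. Then $\beta\in\cQ_{\ell_*\wedge\bar\ell}$. The sets are nested, so $\hb_K$ belongs to the same set. By \eqref{diam}, on $\Omega$,
\[
\|\hb_K-\beta\|^2\le CK_*r_{\ell_*}^2\le CK_*\Bigl(r_{\ell_0}^2+4\|z_b-\beta\|^2+4\sum_{\ell\text{ bad}}r_\ell^2\Bigr).
\]
By \eqref{pass} and \eqref{Fl}, the expectation of the last sum on $\Omega$ is at most
\[
\sum_{\ell<\bar\ell}r_\ell^2\bigl(4^{-(\ell+1)^2}+\eta/N\bigr)\le C/n .
\]
Lemma \ref{le:cand} and $P(\Omega^c)\le C/n$ now give $\Ex\|\hb_K-\beta\|^2\le CK_*r_{\ell_0}^2$. Together with \eqref{r0}, this proves both bounds.

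It remains to bound $\cK_n^\circ$. Only the indices with $T_m\le n$ matter, and for these \eqref{kap} gives $\kappa_m(T_m^\circ)\le\kappa_m\log^2(8+n)$. Also $\kappa_m(T_m^\circ)\le CT_m$, by \eqref{kap} and $T_m\ge1/\tau$, and $\min(CT_m,n/T_m)\le\sqrt{Cn}$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:low}}

Let $s^2=100\{\cR_n(\tb,b)+S/n\}$ and $m=\#\{j:b_j\ge s\}$, so that $b_{m+1}<s$. It suffices to show that $T_m\le ns^2$ and $\Delta_m(20S)\le ns^2$. Both are clear if $m=0$, so let $m\ge1$. Then $s\le b_m\le1$. Proposition \ref{pr:mm} gives $\min(s^2,T_m/n)\le2\pi^2s^2/100$, and hence $T_m\le ns^2$.

Suppose that $\kappa_m(ns^2)>20S$. Then there is $h$ with $\|h\|=s$ and
\[
\|h-P_mh\|^2+ns^2\sk{\Gamma h,h}<s^2/(20S).
\]
Apply \eqref{two} to $\beta=P_mh$ and $\beta'=P_mh-h$. Since $\beta\in\cE(b)$, the risk at $\beta$ is at most $s^2/100$. By stability, the risk at $\beta'$ is at most $s^2/20+s^2/100$. Both are smaller than $s^2/16$, a contradiction.\hfill$\square$

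\subsection{Proof of the lower bound in Theorem \ref{th:price}}

For $b$ with $b_1=1$, parts (i) and (iii) of Proposition \ref{pr:mm} show that the minimax risk is at least $c/n$. Hence $\Pi_n\ge c$.

Now fix $m\ge1$ and put $v=T_m/n$, so that $1/n\le\tau v$. By density, some $h$ in a space $\cS_D$ makes the ratio defining $\kappa_m$ at least $\kappa_m/2$. Multiply $h$ by the largest scalar for which
\[
\|h\|\le1\qquad\text{and}\qquad\|h-P_mh\|^2+T_m\sk{\Gamma h,h}\le v .
\]
Then $\|h\|^2\ge\min(1,\kappa_mv/2)$ and $n\sk{\Gamma h,h}\le1$.

Choose $b\in\cB$ with $b_1=\dots=b_m=1$ and $\chi_mb_{m+1}^2\le v$. Choose $b'\in\cB$ with $b_1'=\dots=b_D'=\min(1,\sqrt v)$. Proposition \ref{pr:mm}(i)--(ii), used with $m$ for $b$ and with $0$ for $b'$, gives $R_n(b)\vee R_n(b')\le Cv$. Moreover $P_mh\in\cE(b)$ and $P_mh-h\in\cE(b')$. Thus \eqref{two} yields $\Pi_n\ge c\min(1/v,\kappa_m)$.\hfill$\square$

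\subsection{Proof of Theorem \ref{th:fixed}}

For $\theta'>\theta$ we have $\kappa_m=O(T_m^{\theta'})$. Also $\min(T^{\theta'},n/T)\le n^{\theta'/(1+\theta')}$ for all $T>0$. Theorem \ref{th:price} therefore bounds the upper limit by $\theta/(1+\theta)$, and it settles the case $\theta=0$. It remains to construct $b$ and $b'$ when $\theta>0$.

Start with $m_0=D_0=0$ and $a_0=s_0=n_0=1$. At stage $k$, first choose $0<a_k\le a_{k-1}/2$ with $\chi_{m_{k-1}}a_k^2\le1/n_{k-1}$. Then choose $m_k>D_{k-1}$, and write
\[
T=T_{m_k},\qquad\kappa=\kappa_{m_k},\qquad s_k^2=2a_k^2/\kappa,\qquad n_k=\lfloor T/s_k^2\rfloor .
\]
Along a sequence realizing $\theta$, both $T$ and $\kappa$ tend to infinity. We can thus take $m_k$ so large that $s_k\le s_{k-1}/2$, $n_k>n_{k-1}$,
\[
\Bigl|\frac{\log\kappa}{\log T}-\theta\Bigr|\le\frac1k\qquad\text{and}\qquad
\log\frac{1+\chi_{D_{k-1}}}{a_k}\le\frac{\log T}k .
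\]
Finally choose $D_k>m_k$ and $h\in\cS_{D_k}$ with $\|h\|=a_k$ and $\|h-P_{m_k}h\|^2+T\sk{\Gamma h,h}\le s_k^2$.

Set $b_j=a_k$ for $m_{k-1}<j\le m_k$, and $b_j'=s_k$ for $D_{k-1}<j\le D_k$. Both sequences belong to $\cB$. At stage $k$ we have
\[
P_{m_k}h\in\cE(b),\qquad P_{m_k}h-h\in\cE(b'),\qquad n_k\sk{\Gamma h,h}\le1 .
\]
Proposition \ref{pr:mm}(i)--(ii), used with $m_k$ for $b$ and with $D_{k-1}$ for $b'$, gives
\[
R_{n_k}(b)\le Cs_k^2,\qquad R_{n_k}(b')\le C(1+\chi_{D_{k-1}})s_k^2 .
\]
By \eqref{two}, one of the two ratios in the theorem is at least $c\kappa/(1+\chi_{D_{k-1}})=T^{\theta+o(1)}$. Since $n_k=T^{1+\theta+o(1)}$, the result follows.\hfill$\square$

\subsection{Proof of Proposition \ref{pr:ex}}

\paragraph{Case [L].}
With $\Lambda_m=\max_{j\le m}\lambda_j^{-1}$, we have $P_m\preceq d\Lambda_m\Gamma$. This gives $\Delta_m(1)\le d\Lambda_m$. As $T_m\ge\Lambda_m/d$, the bound $\kappa_m\le d^2$ follows from \eqref{kap}.

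\paragraph{Case [M].}
Extend $h$ by zero. Then $\sk{\Gamma h,h}\asymp\|h\|_{H^{-a}(\R)}^2$. Take a smooth cutoff equal to $1$ on $[0,1]$ and supported in $(-1,2)$. Multiplication by it is bounded from $H^a(\R/\mathbb Z)$ to $H^a(\R)$ and, after periodization, from $H^a(\R)$ to $H^a(\R/3\mathbb Z)$. By duality,
\[
\|h\|^2_{H^{-a}(\R/\mathbb Z)}\lesssim\sk{\Gamma h,h}\lesssim\|h\|^2_{H^{-a}(\R/3\mathbb Z)} .
\]
The left inequality gives $\|P_mh\|^2\lesssim m^{2a}\sk{\Gamma h,h}$, so $\Delta_m(1)=O(m^{2a})$. By the right inequality and the min--max principle, the $j$th eigenvalues of $\Gamma$ and of $\Gamma_m$ are $O(j^{-2a})$. Hence $T_m\gtrsim m^{2a+1}$.

The Fourier transform of $\sin(2\pi kt)\mathbf 1_{[0,1]}(t)$ has modulus of order $1/k$ on $[1,2]$. So $\sk{\Gamma\varphi_j,\varphi_j}\gtrsim j^{-2}$ for the sine functions. Under [L], the $j$th eigenvalue of $\Gamma$ would then be at least of order $j^{-2}$, which is impossible for $a>1$.

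\paragraph{Case [R].}
Drop the index $k$ and let $\gamma=\sk{\Gamma\varphi_m,\varphi_m}$. Then $m^{-2a-q}\le\gamma\le2m^{-2a-q}$, and
\[
T_m=\sum_{j<m}j^{2a}+1/\gamma\asymp m^{2a+\max(q,1)},
\]
with constants depending on $a$ only. Taking $h=\psi_k$ gives $\kappa_m\ge(m^{-q}+T_mM^{-2a})^{-1}\gtrsim m^q$.

For the converse, note that $\Gamma$ and every $P_p$ are block diagonal, the blocks being the rotated planes and the remaining coordinates. On each block contained in $\cS_p$ or orthogonal to it, $I-P_p+T_p\Gamma\succeq I$. So $\kappa_p=1$ unless $m_k\le p<M_k$ for some $k$. For such $p$ and $h=x\varphi_m+y\varphi_M$, we have $\gamma x^2\le2\sk{\Gamma h,h}+2m^{-2a}y^2$. Hence $x^2\le2T_p\sk{\Gamma h,h}+2m^qy^2$. Thus $\kappa_p\le1+2m^q$, while $T_p\ge T_m$. The stated values of $\theta$ follow.

\paragraph{Case [C].}
Here $C$ is numerical and $\nu\ge1$. With $\widehat h(\xi)=\int_0^1h(t)e^{-i\xi t}dt$,
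\[
\sk{\Gamma h,h}=\int|\widehat h(\xi)|^2\,\frac\nu2e^{-\nu|\xi|}\,d\xi .
\]
For an integer $k\ge\nu$, put $M=20k$, $J=19k$ and $m=2J+1$.

\emph{A test function.} Let $h$ be the derivative of order $2M$ of $\sin^{2M}(\pi t)$. Integration by parts gives $|\widehat h(\xi)|\le|\xi|^{2M}$, so $\sk{\Gamma h,h}\le(4M)!\,\nu^{-4M}$. The complex Fourier coefficients $h_j$ of $h$ vanish unless $1\le|j|\le M$. For these $j$, the entropy bounds for binomial coefficients give
\[
|h_j|=4^{-M}(2\pi j)^{2M}\binom{2M}{M+j}=\vartheta_j\,(2\pi M)^{2M}e^{MF(|j|/M)},\qquad\frac1{2M+1}\le\vartheta_j\le1,
\]
where
\[
F(x)=2\log x-(1+x)\log(1+x)-(1-x)\log(1-x).
\]
The function $F$ is concave, with $F(0.8)>-1.19$ and $F(0.95)<-1.25$. So $F<-1.25$ on $[0.95,1]$. Bounding $\|h\|$ from below by $|h_{16k}|$, we obtain
\begin{equation}\label{cau1}
\frac{\|h-P_mh\|^2}{\|h\|^2}\le M(2M+1)^2e^{-0.12M},\qquad
\frac{\sk{\Gamma h,h}}{\|h\|^2}\le(C/\nu)^{4M}.
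\end{equation}

\emph{A bound for $T_m$.} Let $f=\sum_{|j|\le J}f_je^{2\pi ijt}$ have norm one. Then
\[
|\widehat f(2\pi x)|=\frac{|\sin\pi x|\,|p(x)|}{\pi\prod_{|j|\le J}|x-j|},
\]
where $p$ is a polynomial of degree at most $2J$ with $|p(j)|=|f_j|(J+j)!\,(J-j)!$. Hence $\sup_{[-J,J]}|p|^2\ge(J!)^4/m$.

The set $E=\{x\in[0,J/\nu]:|\sin\pi x|\ge1/2\}$ has measure at least $J/(3\nu)$. On a subset $E'$ of at least half this measure, $|p|^2$ is at most twice its mean over $E$. The Remez inequality \citep{BE95} states that
\[
\sup_I|p|\le(4|I|/|E'|)^{\deg p}\sup_{E'}|p|
\]
for a subset $E'$ of an interval $I$. It extends to complex coefficients by taking real parts. So the mean of $|p|^2$ over $E$ is at least $(48\nu)^{-4J}(J!)^4/(2m)$.

On $E$, the product in the denominator is at most $(2J)^{2J+1}$, and the spectral density at $2\pi x$ is at least $\nu e^{-2\pi J}/2$. Using $J!\ge(J/e)^J$, we conclude that $\sk{\Gamma f,f}\ge(C\nu)^{-4J}$. After enlarging $C$,
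\begin{equation}\label{cau2}
T_m\le(C\nu)^{4J}.
\end{equation}

By \eqref{cau1} and \eqref{cau2}, $T_m\sk{\Gamma h,h}/\|h\|^2\le C^{156k}\nu^{-4k}$. This is at most $e^{-M}$ once $\nu$ exceeds a numerical constant. Then $\kappa_m\ge e^{M/10}$ for large $k$, and $\theta\ge1/\{40\log(C\nu)\}>0$.\hfill$\square$

\subsection{Proof of Corollaries \ref{co:rates} and \ref{co:price}}

\paragraph{Corollary \ref{co:rates}.}
In the polynomial cases, Proposition \ref{pr:ex} gives $\delta_m(1)=O(T_m)$. Let $m$ be the largest index with $T_m/n\le2\Phi_n(b)$. Proposition \ref{pr:mm}(iii) gives $b_{m+1}^2\le2\Phi_n(b)$. Theorem \ref{th:up} and Proposition \ref{pr:mm}(i) then yield the first claim.

In the exponential case, $\log T_m$ and $\log\delta_m(1)$ are of order $m^{2a}$. Replacing $\Gamma$ by $\Lambda$ changes $\Phi_n$ by a factor at most $d$, and $\chi_m=1$ for $\Lambda$. Let $m$ be a small multiple of $(\log n)^{1/(2a)}$ in Theorem \ref{th:up} and Proposition \ref{pr:mm}(ii), and a large multiple in Proposition \ref{pr:mm}(iii). This gives the second claim.

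\paragraph{Corollary \ref{co:price}.}
Part (i) follows from Corollary \ref{co:rates}. Parts (iii) and (iv), and the upper bounds in (ii), follow from Proposition \ref{pr:ex} and Theorems \ref{th:price} and \ref{th:fixed}.

For the lower bound in (ii) we argue as \citet{BL96}. Choose $m$ with $1/\lambda_m\asymp\sqrt n$, so that $T_m\asymp\sqrt n$. Let $\beta=s\varphi_m$ with $s^2=(\log n)/(8n\lambda_m)$. For large $n$, the likelihood ratio of $\beta$ with respect to $0$ has second moment $(1-2s^2\lambda_m)^{-n/2}\le n^{1/4}$ under the slope $0$.

Suppose that $\cR_n(\tb,b)\le R_n(b)\log n$ for all $b\in\cB$. Taking $b_1^2=1/n$ gives $\Ex_0\|\tb\|^2=O(n^{-1}\log n)$. By the Cauchy--Schwarz inequality,
\[
\Ex_\beta\|\tb\|=O(n^{-3/8}\log^{1/2}n)=o(s).
\]
The risk at $\beta$ is thus at least $s^2/4\asymp n^{-1/2}\log n$. On the other hand, by Proposition \ref{pr:mm}, $\beta$ lies in an ellipsoid with $R_n(b)=O(n^{-1/2})$. Hence $\liminf\Pi_n/\log n>0$.\hfill$\square$

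\end{document}
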